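\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frat}{Frat}

\begin{document}

\title{Logical Gates From Symmetries: classifying the Clifford groups induced by automorphisms of stabilizer codes}
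\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups of logical Clifford gates can be carried out on a qubit stabilizer code by automorphisms, that is, by single-qubit Clifford gates together with a permutation of the qubits. Earlier work shows that the full Clifford group is out of reach for two or more logical qubits, and identifies the largest groups that can be reached. Here we decide the question for every subgroup $H$ of $\Sp(2k,2)$ and every $k$. The physical operations form the same semidirect product that Abrams and Ellis-Monaghan use for twisted duals of ribbon graphs. Products taken around the cycles of its elements impose a parity condition on the eigenvalues of the elements of odd order in $H$. We prove that this condition is also sufficient, and that when it holds, $H$ is the \emph{entire} group of logical automorphism gates of codes of arbitrarily large distance. As applications, we list the possible groups on up to three logical qubits, characterize individual automorphism gates by their characteristic polynomials, and show that for $k\ge2$ a subsystem code can carry the full Clifford group on $k$ logical qubits by automorphisms if and only if $k$ gauge qubits are allowed.
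\end{abstract}

\maketitle

\section{Introduction}

Symmetries have been part of the theory of stabilizer codes since its beginning. Calderbank, Rains, Shor and Sloane \cite{CRSS} took two codes on $n$ qubits to be equivalent if they differ by single-qubit Clifford gates and a permutation of the qubits, operations which form the group $S_3\wr S_n$. The operations that fix a code are its \emph{automorphisms}. They do not spread errors, and they act on the $k$ encoded qubits as Clifford gates, so Grassl and Roetteler \cite{GR} proposed them as fault-tolerant gates. There are now algorithms to find these gates for a given code \cite{MH,Say}. Modulo Pauli operators they form a subgroup of $\Sp(2k,2)$, which we call the \emph{logical group} of the code.

Here we solve the inverse problem, which asks for the subgroups of $\Sp(2k,2)$ that are logical groups. The answer can be read from the conjugacy classes of the subgroup $H$. Let $g\in H$ have odd order, and let $d$ be a divisor of that order for which $-1\equiv 2^ar \pmod d$, with $g^r$ conjugate to $g$ in $H$. Then the primitive $d$th roots of unity must all have even multiplicity as eigenvalues of $g$, except that they may all have odd multiplicity when $3$ divides $d$. We prove that there is no other obstruction, even if we ask for logical group exactly $H$ and for arbitrarily large distance.

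Previous work has treated particular groups and extremal questions. Chakraborty and Gottesman \cite{CG} show that a two-qubit Clifford gate of order five is never an automorphism gate, so that the logical group is a proper subgroup once $k\geq2$. Koh \emph{et al.}\ \cite{Phantom} construct codes in which permutations give all CNOT circuits. The closest work to ours is that of Koh, Majidy, Chakraborty, Gong, Tan and Yao \cite{Limits}, who determine the largest logical groups, also for permutations and for transversal gates separately, and the code lengths needed to attain them. For $k\ge3$ the largest is the group generated by the phase and CNOT gates, which is the stabilizer of a Lagrangian subspace, and its realizability is their result. In other directions, Dasu and Burton \cite{DB} classify transversal Clifford gates that act uniformly across several code blocks, and Albert \cite{Alb} studies circuits with two-qubit gates. Knowing the largest group does not settle which groups occur. For instance, we will see that the simple group $\mathrm{PSU}(3,3)$, acting irreducibly on three logical qubits, is a logical group. A dihedral group of order $14$ on three logical qubits is contained in no logical group, although each of its elements is an automorphism gate of some code.

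Our point of departure is the study of self-dual and self-trial ribbon graphs by Abrams and Ellis-Monaghan \cite{AEM}. They combine six operations on each edge with the permutations of the edges into one semidirect product, so that a self-duality becomes an element of a stabilizer. They then show that changing the operations on individual edges moves such an element around, while preserving the order of its product around each cycle, and they use this to create self-trialities from ordinary automorphisms. Their group is $S_3\wr S_n$, with edges in place of qubits. For codes, the cycle products turn out to control both directions of the problem. They restrict the eigenvalues of a logical gate, and cycles whose product has order three supply everything that plain permutations cannot.

Several other ingredients have earlier sources. The normal form for a single cycle is classical for wreath products, and is also used in \cite{CG}. Parities of self-dual composition factors decide the existence of invariant self-dual classical codes in work of Willems \cite{Wil} and of G\"unther and Nebe \cite{GN}. Detection on hyperelementary subgroups is due to Solomon \cite{Sol} and, for Witt groups, to Dress \cite{Dress}. Our codes are equivariant versions of graph codes \cite{SW}, and we remove unwanted symmetries in the manner of Frucht \cite{Frucht}. We give proofs of the forms of these ideas that we need.

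Sections \ref{sec:codes} and \ref{sec:action} review stabilizer codes and the group that acts on them. In Section \ref{sec:invariant} we define a parity invariant, and in Section \ref{sec:hyper} we show how to compute it from eigenvalues. Section \ref{sec:build} builds codes with prescribed gates, and Section \ref{sec:exact} removes all their other gates. The main result is Theorem \ref{thm:main}, in Section \ref{sec:class}. Section \ref{sec:examples} contains the applications, and Section \ref{sec:further} lists some questions that remain.

\section{Stabilizer codes and symplectic modules}\label{sec:codes}

We begin by fixing notation. Groups are finite unless they are said to be free, and vector spaces are finite dimensional over $\F=\F_2$. Eigenvalues are taken in $\overline{\F}$. For odd $d$, we write $\Phi_d\in\F[t]$ for the polynomial whose roots are the primitive $d$th roots of unity.

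A \emph{symplectic space} has a nondegenerate alternating form $[\,\cdot\,,\cdot\,]$. A subspace $S$ is \emph{isotropic} if $S\le S^\perp$ and \emph{Lagrangian} if $S=S^\perp$. A \emph{symplectic $G$-module} is a symplectic space on which $G$ acts by isometries, not necessarily faithfully.

The Pauli operators on one qubit, modulo phases, form a symplectic plane $U$ with basis $X,Z$. For $n$ qubits we use the orthogonal sum $U^n$, and write $X_i,Z_i$ for the basis at qubit $i$. The \emph{weight} of a vector is the number of qubits at which it is nonzero. A \emph{code} is an isotropic subspace $S\le U^n$, and its elements are its \emph{words}. Its \emph{logical space} is the symplectic space $L(S)=S^\perp/S$, which has dimension $2k$ when the code has $k$ logical qubits. We always assume $k\ge1$. The \emph{distance} is the least weight of a vector in $S^\perp\setminus S$.

As is usual, we ignore Pauli operators and phases throughout. A physical gate that preserves $S$, even a permutation, may have to be followed by a Pauli correction to restore the signs of the stabilizers.

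\section{Automorphism gates and the ribbon group action}\label{sec:action}

The single-qubit Clifford gates act on $U$ as $\fS=\Sp(U)\cong S_3$. This group is generated by the Hadamard gate $\delta$, which swaps $X$ and $Z$, and the phase gate $\tau$, which fixes $Z$ and sends $X$ to $X+Z$. Let
\[
W_n=\fS^n\rtimes S_n .
\]
An element $((\gamma_1,\dots,\gamma_n),\pi)$ acts on $U^n$ by moving each qubit $i$ to position $\pi(i)$ and then applying the \emph{local component} $\gamma_j$ at each position $j$. Table \ref{tab} compares this action with that of \cite{AEM}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
 & Ribbon graphs & Stabilizer codes\\ \hline\hline
Position & edge & qubit\\ \hline
$\delta$ & partial dual & Hadamard gate\\ \hline
$\tau$ & twist & phase gate\\ \hline
$\delta\tau$, $\tau\delta$ & partial triality & cyclic shift of the three Paulis\\ \hline
Stabilizer in $\fS^n$ & canonical self-twualities & transversal gates\\ \hline
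Stabilizer in $W_n$ & natural self-twualities & automorphism gates\\ \hline
\end{tabular}
\medskip
\caption{Two actions of the same group.}\label{tab}
\end{table}

\begin{definition}
The stabilizer of a code $S$ in $W_n$ is $\Aut(S)$, and its image in $\Sp(L(S))$ is the \emph{logical group} $\Log(S)$. Let $L$ be a symplectic space and $H\le\Sp(L)$. The code $S$ \emph{realizes} $H$ if $H\le\Log(S)$ under some isometry $L\cong L(S)$, and does so \emph{exactly} if $H=\Log(S)$. It realizes $H$ \emph{by permutations} if each element of $H$ is induced by an element of $\Aut(S)\cap S_n$.
\end{definition}

The choice of isometry is a choice of logical basis, so these notions depend only on the conjugacy class of $H$.

Suppose $g\in W_n$ has a cycle of length $\ell$ on the qubits. Then $g^\ell$ acts on each qubit of the cycle by a product of the $\ell$ local components, which is well defined up to conjugacy. We call it the \emph{cycle product}. Its order is the invariant that appears in \cite[Theorem 5.5]{AEM}, and the next lemma expresses that invariant in terms of eigenvalues.

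\begin{lemma}\label{lem:cycle}
Let $g\in W_n$ have odd order. Its characteristic polynomial on the qubits of a cycle of length $\ell$ is $(t^\ell+1)^2$ if the cycle product is trivial, and otherwise is
\begin{equation}\label{eq:twisted}
t^{2\ell}+t^\ell+1=\prod_{e\mid 3\ell,\ e\nmid\ell}\Phi_e .
\end{equation}
In particular, the characteristic polynomial of $g$ on $U^n$ is a product of polynomials $\Phi_e$, in which the exponent of $\Phi_e$ is even unless $3\mid e$.
\end{lemma}

\begin{proof}
Use the powers of $g$ to carry the basis of one qubit to the other qubits of its cycle. In these bases $g$ is a block companion matrix with characteristic polynomial $\det(t^\ell-\gamma)$, where $\gamma$ is the cycle product. Since $g$ has odd order, $\ell$ is odd and $\gamma$ has order $1$ or $3$. These give the two stated polynomials. Finally, a divisor of $3\ell$ that does not divide $\ell$ is a multiple of $3$.
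\end{proof}

\section{A parity invariant for logical actions}\label{sec:invariant}

To use Lemma \ref{lem:cycle} we need an invariant that survives the passage from $U^n$ to $S^\perp/S$. Let $R(G)$ be the Grothendieck group of $\F G$-modules, which is free abelian on the simple modules. Duality $x\mapsto x^*$ permutes this basis. Put
\[
T(G)=\{x\in R(G): x=x^*\}\big/\{y+y^*:y\in R(G)\}.
\]
This is an $\F$-vector space with the self-dual simple modules as a basis. A symplectic $G$-module $M$ is self-dual, so it has a class $w(M)\in T(G)$. This class records the self-dual simple modules that have odd multiplicity as composition factors of $M$. Restriction and induction are exact and commute with duality, so they give maps between the groups $T(G)$.

\begin{lemma}\label{lem:witt}
Let $M$ be a symplectic $G$-module.
\begin{enumerate}
\item If $S\le M$ is invariant and isotropic, then $w(S^\perp/S)=w(M)$.
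\item $M$ has an invariant Lagrangian subspace if and only if $w(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $M/S^\perp\cong S^*$, and it gives one direction of Item 2.

Conversely, suppose $w(M)=0$. Choose a maximal invariant isotropic subspace $S$, and put $M'=S^\perp/S$. Then $M'$ has no nonzero invariant isotropic subspace. Thus $N\cap N^\perp=0$ for each submodule $N$ of $M'$, and $M'$ is an orthogonal sum of simple nondegenerate submodules. These are self-dual and $w(M')=0$. So if $M'\ne0$, two of them are copies of one module $D$, with forms $B_1$ and $B_2$.

Write $B_2(u,v)=B_1(au,v)$, where $a$ is a unit of the finite field $\operatorname{End}_G(D)$. Both forms are symmetric, so $a$ is self-adjoint for $B_1$. Since $a$ has odd order, $a=b^2$ for some power $b$ of $a$, and then $B_2(u,v)=B_1(bu,bv)$. Hence $\{(bu,u):u\in D\}$ is a nonzero invariant isotropic subspace of $M'$. This contradiction shows that $M'=0$.
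\end{proof}

We next single out the classes that come from physical qubits.

\begin{definition}
A symplectic $G$-module is \emph{monomial} if it is an orthogonal sum of planes that are permuted by $G$. Equivalently, it is $U^n$, with $n\ge0$ and $G$ acting through a homomorphism $G\to W_n$. We write $\cM(G)\subseteq T(G)$ for the set of classes of monomial modules.
\end{definition}

Orthogonal sums of monomial modules are monomial, so $\cM(G)$ is a subspace. A module induced from a monomial module is also monomial, since the group permutes the translates of the original planes. Thus $\Ind_K^G\cM(K)\subseteq\cM(G)$ for $K\le G$.

\section{Hyperelementary groups}\label{sec:hyper}

In this section we show that membership in $\cM(G)$ can be tested on a class of subgroups for which it is a question about eigenvalues. We call a group \emph{hyperelementary} if it has the form $\langle g\rangle\rtimes P$, where $g$ has odd order and $P$ is a $2$-group. Subgroups of hyperelementary groups are hyperelementary.

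\begin{definition}\label{def:parity}
Let $g\in G$ have odd order. A divisor $d$ of this order is \emph{real for $g$ in $G$} if
\[
2^ar\equiv-1\pmod d
\]
for some $a\ge0$ and some $r$ such that $g^r$ is conjugate to $g$ in $G$. A symplectic $G$-module $M$ satisfies the \emph{parity condition at $(g,d)$} if the multiplicities of the primitive $d$th roots of unity, as eigenvalues of $g$ on $M$, are either all even, or are all odd and $3\mid d$.
\end{definition}

The condition always holds at $d=1$, since $\dim M$ is even and the eigenvalues other than $1$ pair off with their inverses.

\begin{proposition}\label{prop:hyper}
Let $E=\langle g\rangle\rtimes P$ be hyperelementary and let $M$ be a symplectic $E$-module. Then $w(M)\in\cM(E)$ if and only if $M$ satisfies the parity condition at $(g,d)$ for every $d$ that is real for $g$ in $E$.
\end{proposition}

\begin{proof}
Let $N$ be the order of $g$. For $p\in P$ write $pgp^{-1}=g^{r(p)}$, and let $A\le(\Z/N)^\times$ be generated by $2$ and the $r(p)$. The group $A$ acts on the $N$th roots of unity by taking powers. In any $\F E$-module, the eigenvalue multiplicities of $g$ are constant on $A$-orbits.

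We first find the simple modules. Each $N$th root of unity occurs exactly once in the permutation module $\F[E/P]$. This module is therefore a direct sum of submodules $D_O$, one for each orbit $O$, where $D_O$ is the kernel of $\prod_{\zeta\in O}(g-\zeta)$. Each $D_O$ is simple, because the eigenvalues on a submodule form a union of orbits. Every simple module has a nonzero vector fixed by the $2$-group $P$, so it is a quotient of $\F[E/P]$ and is one of the $D_O$.

It follows that the multiplicity of $D_O$ in a module equals the multiplicity of any $\zeta\in O$ as an eigenvalue of $g$. Also $D_O^*\cong D_{O^{-1}}$, so $D_O$ is self-dual exactly when the order of the elements of $O$ is real for $g$ in $E$. Thus two symplectic modules have the same class in $T(E)$ exactly when their multiplicities agree modulo $2$ at all roots of unity of real order. Lemma \ref{lem:cycle} now shows that the parity condition is necessary.

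For sufficiency we construct one twisted cycle for each $\ell$ with $3\ell\mid N$. Put $K=\langle g^\ell\rangle\rtimes P$. Send $g^\ell$ to $\delta\tau$, and send $p\in P$ to $1$ or $\tau$ according as $r(p)\equiv1$ or $-1\pmod 3$. This defines a homomorphism $K\to\fS$, and hence a monomial module $V_\ell=\Ind_K^EU$. On $V_\ell$ the element $g$ is a single $\ell$-cycle with cycle product $\delta\tau$. By Equation \eqref{eq:twisted}, its characteristic polynomial is $\Phi_{3\ell}$ times factors $\Phi_e$ with $3\mid e$, $e\mid N$ and $e<3\ell$.

Working downward from the largest index, we can therefore choose a sum $V$ of modules $V_\ell$ so that the exponents of the $\Phi_d$ with $3\mid d$ and $d\mid N$ have any prescribed parities, while no other $\Phi_d$ occurs. If $M$ satisfies the parity conditions, a suitable choice gives $w(V)=w(M)$.
\end{proof}

The following lemma passes from hyperelementary subgroups to the whole group. Its first step is Solomon's induction theorem at the prime $2$.

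\begin{lemma}\label{lem:induction}
Let $M$ be a symplectic $G$-module. If $w(\Res_EM)\in\cM(E)$ for every hyperelementary subgroup $E\le G$, then $w(M)\in\cM(G)$.
\end{lemma}

\begin{proof}
Let $\chi_E$ be the permutation character on $G/E$, regarded as a function on the elements of odd order. Let $I$ be the integer span of the $\chi_E$ with $E$ hyperelementary. Point stabilizers in $G/E\times G/E'$ are hyperelementary, so $I$ is closed under multiplication.

For $g$ of odd order put $E_g=\langle g\rangle P$, where $P$ is a Sylow $2$-subgroup of $N_G(\langle g\rangle)$. The elements of odd order in $E_g$ lie in $\langle g\rangle$, so $g$ fixes the coset $yE_g$ exactly when $y$ normalizes $\langle g\rangle$. Hence $\chi_{E_g}(g)=|N_G(\langle g\rangle):E_g|$ is odd. The function $f=1-\prod_g(1-\chi_{E_g})$ therefore lies in $I$ and takes only odd values. Expanding the identity $\prod_v(v-f)=0$, where $v$ runs over these values, shows that $I$ contains an odd constant $m=\sum_i a_i\chi_{E_i}$.

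The function $\chi_E$ is the Brauer character of $\F[G/E]$, and Brauer characters determine elements of $R(G)$. Tensoring with $M$ gives $mM=\sum_ia_i\Ind_{E_i}^G\Res_{E_i}M$ in $R(G)$. Since $m$ is odd,
\[
w(M)=\sum_ia_i\Ind_{E_i}^Gw(\Res_{E_i}M)\in\cM(G).\qedhere
\]
\end{proof}

The group $\Aut(S)$ may be much larger than $\Log(S)$, so we also need to lift hyperelementary groups through a surjection.

\begin{lemma}\label{lem:lift}
Let $\theta\colon G\to E=\langle g\rangle\rtimes P$ be a surjection onto a hyperelementary group. Then $G$ has a hyperelementary subgroup $\tilde E=\langle\tilde g\rangle\rtimes\tilde P$ with $\theta(\tilde E)=E$ and $\theta(\tilde g)=g$. Every $d$ that is real for $g$ in $E$ is real for $\tilde g$ in $\tilde E$.
\end{lemma}

\begin{proof}
We may assume that no proper subgroup of $G$ maps onto $E$. Let $N=\ker\theta$, and let $Q$ be a Sylow subgroup of $G$ for an odd prime. Then $\theta(Q)$ is cyclic and normal in $E$, so $QN$ is normal in $G$. The Frattini argument gives $G=N\,N_G(Q)$, and so $Q$ is normal by minimality. Hence $G=O\rtimes\tilde P$, where $O$ is the direct product of the Sylow subgroups of odd order and $\tilde P$ is a Sylow $2$-subgroup.

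Let $\Frat(Q)$ be the Frattini subgroup of $Q$. By Maschke's theorem, the image of $Q\cap N$ in $Q/\Frat(Q)$ has a $\tilde P$-invariant complement $Q_1/\Frat(Q)$. Replacing the factor $Q$ of $O$ by $Q_1$ gives a subgroup that still maps onto $E$, so $Q_1=Q$. Thus $Q\cap N\le\Frat(Q)$. Since $Q/(Q\cap N)$ is cyclic, so is $Q$, and therefore so is $O$.

A generator of a quotient of a finite cyclic group lifts to a generator, which gives $\tilde g$. If $h\in E$ conjugates $g$ to $g^r$, then a preimage of $h$ conjugates $\tilde g$ to $\tilde g^{\tilde r}$, with $\tilde r\equiv r$ modulo the order of $g$. This proves the last assertion.
\end{proof}

\section{Codes from modules}\label{sec:build}

We now turn to constructions. They use qubits indexed by regular orbits of a group. Involutions are an obstacle to this, and we avoid them by enlarging the group.

\begin{lemma}\label{lem:cover}
Every finite group $H$ is the image of a finite group $G$ under a homomorphism whose kernel contains all the involutions of $G$.
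\end{lemma}

\begin{proof}
Write $H=\Psi/R$ with $\Psi$ a finitely generated free group. Let $R^2$ be generated by the squares in $R$, and put $G=\Psi/R^2$, which is finite. Suppose $y\notin R$ and $y^2\in R^2$. Then $R$ has index two in the free group $\Psi_1$ generated by $R$ and $y$. The quotient map $\Psi_1\to\Z/2$ lifts to a homomorphism $\Psi_1\to\Z/4$. This lift sends $R^2$ to $0$ and $y^2$ to $2$, a contradiction.
\end{proof}

Let $M\ne0$ be a symplectic $G$-module on which all involutions of $G$ act trivially. Fix a basis $\cB$ of $M$, and put
\[
\Omega=G\times(\cB\cup\{0\}).
\]
The group $G$ acts freely on $\Omega$ by left multiplication, and so acts on $U^\Omega$ by permutations. Let $F$ be the vector space with basis $\Omega$. Define an equivariant linear surjection $\phi\colon F\to M$ by $\phi(g,b)=gb$.

Call a pair $\{\omega,\eta\}\subseteq\Omega$ \emph{odd} if $[\phi\omega,\phi\eta]=1$. An element of $G$ that swaps $\omega$ and $\eta$ is an involution, by freeness, and then $\phi\omega=\phi\eta$. So no odd pair is swapped, and we can direct the odd pairs in a $G$-invariant way. Put $\beta(\omega,\eta)=1$ if $\{\omega,\eta\}$ is an odd pair directed from $\omega$ to $\eta$, or if $\{\omega,\eta\}=\{(g,0),(g,b)\}$ with $g\in G$ and $b\in\cB$. Put $\beta(\omega,\eta)=0$ otherwise. Pairs of the second kind are not odd, and will matter only in Section \ref{sec:exact}. In all cases
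\[
\beta(\omega,\eta)+\beta(\eta,\omega)=[\phi\omega,\phi\eta].
\]

Define equivariant linear maps $\bx\colon F\to U^\Omega$ and $\bz\colon M\to U^\Omega$ by
\[
\bx(\omega)=X_\omega+\sum_{\eta}\beta(\omega,\eta)Z_\eta,\qquad
\bz(v)=\sum_\eta[v,\phi\eta]Z_\eta .
\]
Both are injective, and for $f,f'\in F$ and $v,v'\in M$ we have
\begin{equation}\label{eq:rel}
[\bx f,\bx f']=[\phi f,\phi f'],\qquad [\bx f,\bz v]=[\phi f,v],\qquad[\bz v,\bz v']=0 .
\end{equation}

We treat first the case of class zero, in which no local gates are needed.

\begin{proposition}\label{prop:perm}
With $M$ and $G$ as above, suppose $M$ has an invariant Lagrangian subspace $\Lambda$. Then $S=\bx(\phi^{-1}\Lambda)$ is a $G$-invariant code in $U^\Omega$, and $L(S)\cong M$ as symplectic $G$-modules.
\end{proposition}

\begin{proof}
The subspace $S$ is invariant, and is isotropic by Equation \eqref{eq:rel}. It has dimension $|\Omega|-\frac12\dim M$, so $\dim L(S)=\dim M$. Put $\by f=\bx f+\bz\phi f$. Equation \eqref{eq:rel} gives
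\[
[\by f,\bx f']=0,\qquad[\by f,\by f']=[\phi f,\phi f'].
\]
Thus $\by f\in S^\perp$ for all $f$. If $\phi f=0$, then $\by f=\bx f\in S$. So $\phi f\mapsto\by f+S$ is a well-defined equivariant map $M\to L(S)$ that preserves the forms. It is injective because $M$ is nondegenerate, and hence it is bijective.
\end{proof}

\begin{example}
Let a generator of $G=\Z/4$ act on $M=U$ as the phase gate. Here the orbit $G\times\{X\}$ already spans $M$, and we may use it in place of $\Omega$. Then $\bx(i)=X_i+Z_{i+1}$, and $S$ is the four-qubit code generated by the cyclic shifts of the Pauli operator $XYZI$. The cyclic shift of the qubits acts on it as a logical phase gate.
\end{example}

In general we cancel the class of the logical space against that of a monomial module.

\begin{proposition}\label{prop:build}
Let $H\le\Sp(L)$. If $w(L)\in\cM(H)$, then some code realizes $H$. If $w(L)=0$, then some code realizes $H$ by permutations.
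\end{proposition}

\begin{proof}
Choose a monomial $H$-module $V=U^n$ with $w(V)=w(L)$, taking $V=0$ if $w(L)=0$. By Lemma \ref{lem:witt}, $M=L\perp V$ has an invariant Lagrangian subspace. Let $G\to H$ be as in Lemma \ref{lem:cover}. Proposition \ref{prop:perm} gives a $G$-invariant code $S_0\le U^\Omega$ with $L(S_0)\cong M$.

Regard $S_0$ as a code in the monomial $G$-module $U^\Omega\perp V$. Its logical space there is $L\perp V\perp V$. The subspace $\Delta=\{(0,v,v):v\in V\}$ is invariant and isotropic, and $\Delta^\perp/\Delta\cong L$. The preimage of $\Delta$ in $S_0^\perp$ is therefore a $G$-invariant code with logical space $L$, on which $G$ induces $H$. If $V=0$, then $G$ acts by permutations.
\end{proof}

\section{Removing unwanted automorphisms}\label{sec:exact}

The codes just constructed may have more gates than we asked for, and may have small distance. We correct both defects using concatenation. Given an inner code $J$ with an isometry $U\cong L(J)$, a qubit of a code $S$ may be replaced by a block carrying $J$. The new code is the preimage of $S$ under $J^\perp\to U$, applied on that block, and it has the same logical space as $S$.

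Our first inner code is Steane's code $J=C\otimes U\le U^7$, where $C$ is the binary simplex code of length $7$. Here $J^\perp=J\oplus(\mathbf 1\otimes U)$, where $\mathbf 1$ is the all-ones vector. We identify $u\in U$ with $\mathbf 1\otimes u$. This code has distance $3$. Write $S^{(7)}$ for the result of replacing every qubit of $S$ in this way.

\begin{lemma}\label{lem:steane}
Suppose $S$ has no word of weight one. Then every nonzero word of $S^{(7)}$ has weight at least four, and the distance of $S^{(7)}$ is at least three times that of $S$. Every automorphism of $S^{(7)}$ permutes the blocks, has constant local component on each block, and induces an automorphism of $S$ with these local components. Every automorphism of $S$ is induced in this way, so $\Log(S^{(7)})=\Log(S)$.
\end{lemma}

\begin{proof}
A vector that represents $v\in U^n$ on the blocks has weight at least three times that of $v$. This gives the bound on the distance. It also shows that a word of weight less than six lies in the sum of the copies of $J$. The nonzero words of $J$ are the words $c\otimes u$, of weight four, and words of weight six. So the words of least weight in $S^{(7)}$ are the $c\otimes u$ in the individual blocks.

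These words span the copies of $J$. Moreover, two qubits lie in the support of one of them exactly when they lie in the same block. An automorphism therefore permutes the blocks and the copies of $J$. It carries each $c\otimes u$ to a word of the same form, so its local components agree at any two qubits of a block. If their common value is $\gamma$, then it carries $\mathbf 1\otimes u$ to $\mathbf 1\otimes\gamma u$. Thus it induces an automorphism of $S$ with the same logical action. Conversely, an automorphism of $S$ lifts by moving whole blocks and applying each local component seven times.
\end{proof}

The next lemma lets us impose colors on qubits. Suppose some of the qubits of $S$ are colored. Let $\Aut_c(S)$ consist of the automorphisms that send each colored qubit to a qubit of the same color, and have trivial local component at every colored qubit.

\begin{lemma}\label{lem:color}
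If $S$ has no word of weight one, then there is a code with no word of weight one, with logical space $L(S)$, whose logical group is the image of $\Aut_c(S)$.
\end{lemma}

\begin{proof}
Our second inner code is the repetition code of length $r\ge2$ along $Z$. It is spanned by the $Z_i+Z_j$, and has logical basis $X_1+\dots+X_r$ and $Z_1$. Repetition along $X$ is defined by exchanging the two letters.

Number the colors $1,2,\dots$, and form $S^{(7)}$. In each block that comes from a qubit of color $c$, repeat the first qubit $2c$ times along $Z$ and the second qubit $2c+1$ times along $X$. Call the result $S_2$. A word of $S_2$ outside the sum of the repetition codes represents a nonzero word of $S^{(7)}$, and so has weight at least four. Thus $S_2$ has no word of weight one, and its words of weight two are exactly those of the repetition codes.

An automorphism of $S_2$ therefore permutes the repetition codes, preserving their lengths. It induces an automorphism of $S^{(7)}$ whose local component fixes $Z$ at the qubits repeated along $Z$, and fixes $X$ at those repeated along $X$. By Lemma \ref{lem:steane}, this induces an automorphism of $S$. That automorphism preserves colors, and its local component at a colored qubit fixes both $X$ and $Z$. So it lies in $\Aut_c(S)$. Conversely, an element of $\Aut_c(S)$ lifts by moving whole blocks and applying its local components on the uncolored blocks. Logical actions are preserved in both directions.
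\end{proof}

We now attach colored qubits to a code in such a way that they record which element of $H$ is acting.

\begin{proposition}\label{prop:exact}
If some code realizes $H$, then codes of arbitrarily large distance realize $H$ exactly. If some code realizes $H$ by permutations, then these codes may be chosen to do so as well.
\end{proposition}

\begin{proof}
Let $S\le M=U^n$ realize $H$. Choose a subgroup of $\Aut(S)$ that induces exactly $H$, consisting of permutations in the second case. Lemma \ref{lem:cover} gives a group $G$ that maps onto this subgroup, and whose involutions act trivially on $M$. Form $\Omega$, $\phi$, $\bx$ and $\bz$ for the module $M$, as in Section \ref{sec:build}. In $M\perp U^\Omega$ put
\[
\bs(f)=\phi f+\bx f\quad(f\in F),\qquad \hat v=v+\bz v\quad(v\in M).
\]
By Equation \eqref{eq:rel}, $[\bs f,\bs f']=[\bs f,\hat v]=0$ and $[\hat v,\hat v']=[v,v']$. The coefficients of the $X_\omega$ in $\bs f+\hat v$ form the vector $f$, which we call its \emph{$X$-part}. Hence
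\[
S_1=\bs(F)\oplus\{\hat s:s\in S\}
\]
is a $G$-invariant code. Counting dimensions gives $S_1^\perp=\bs(F)\oplus\{\hat v:v\in S^\perp\}$. So $v\mapsto\hat v$ identifies $L(S)$ with $L(S_1)$, equivariantly. Note that
\begin{equation}\label{eq:hub}
\bs(g,0)=X_{(g,0)}+\sum_{b\in\cB}Z_{(g,b)} .
\end{equation}

We check that a nonzero word $\bs f+\hat s$ has weight at least two. This is clear if $f$ has at least two nonzero coordinates. If $f=0$, then $s$ and $\bz s$ are both nonzero. If $f=(g,b)$ with $b\in\cB$, then the word involves both $X_{(g,b)}$ and $Z_{(g,0)}$. If $f=(g,0)$, then either the word has the nonzero component $s$ in $M$, or it is the word in Equation \eqref{eq:hub}.

Color each qubit $(g,b)\in\Omega$ by $b\in\cB\cup\{0\}$, and leave the qubits of $M$ uncolored. Then $G$ acts through $\Aut_c(S_1)$. Conversely, let $\alpha\in\Aut_c(S_1)$, and suppose it sends the qubit $(1,0)$ to $(g,0)$. The image of $\bs(1,0)$ is a word with $X$-part $(g,0)$ and no component in $M$. The only such word is $\bs(g,0)$. By Equation \eqref{eq:hub}, $\alpha$ therefore sends the qubit $(1,b)$ to $(g,b)$ for every $b\in\cB$.

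Now let $v\in S^\perp$. The vector $\alpha\hat v$ lies in $S_1^\perp$ and has zero $X$-part, so it equals $\hat u$ for some $u\in S^\perp$. Comparing the coefficients of $Z_{(g,b)}$ gives $[u,gb]=[v,b]$ for all $b\in\cB$. Hence $u=gv$, and $\alpha$ has the same logical action as $g$.

Thus $\Aut_c(S_1)$ induces exactly $H$. Lemma \ref{lem:color} gives a code with logical group $H$ and no word of weight one. Repeated use of Lemma \ref{lem:steane} makes the distance as large as we wish without changing the logical group. At every step, a permutation lifts to a permutation.
\end{proof}

\section{The classification}\label{sec:class}

We give the result for permutations first, since there the invariant must simply vanish and the plan of the proof is easiest to see. It should be compared with the results on the largest permutation groups in \cite{Limits}.

\begin{theorem}\label{thm:perm}
Let $L$ be a symplectic space of dimension $2k\ge2$ and let $H\le\Sp(L)$. Then the following are equivalent:
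\begin{enumerate}
\item Some code realizes $H$ by permutations;
\item $H$ preserves a Lagrangian subspace of $L$;
\item There are codes of arbitrarily large distance that realize $H$ exactly, and by permutations.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose Item 1 holds, and let $G\le\Aut(S)\cap S_n$ induce $H$. Then $G$ preserves the Lagrangian subspace of $U^n$ spanned by the $Z_i$. By Lemma \ref{lem:witt}, $w(L)=w(U^n)=0$ in $T(G)$, and so $L$ has an invariant Lagrangian subspace. This is Item 2. Item 2 implies Item 3 by Lemma \ref{lem:witt} and Propositions \ref{prop:build} and \ref{prop:exact}. Item 3 contains Item 1.
\end{proof}

When local gates are allowed, the invariant may take any value that cycle products can supply.

\begin{theorem}\label{thm:main}
Let $L$ be a symplectic space of dimension $2k\ge2$ and let $H\le\Sp(L)$. Then the following are equivalent:
\begin{enumerate}
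\item Some code realizes $H$;
\item For every $g\in H$ of odd order and every $d$ that is real for $g$ in $H$, the primitive $d$th roots of unity all have even multiplicity as eigenvalues of $g$, or else $3\mid d$ and they all have odd multiplicity;
\item $w(L)\in\cM(H)$;
\item There are codes of arbitrarily large distance whose logical group is exactly $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that Item 1 implies Item 2. Let $S\le U^n$ realize $H$. Suppose $hgh^{-1}=g^r$ with $h\in H$ and $2^ar\equiv-1\pmod d$. This congruence persists when both sides are raised to an odd power. So we may replace $h$ by an odd power and assume that its order is a power of $2$. Then $E=\langle g\rangle\rtimes\langle h\rangle$ is hyperelementary, and $d$ is real for $g$ in $E$.

Apply Lemma \ref{lem:lift} to the preimage of $E$ in $\Aut(S)$. We obtain a hyperelementary group $\tilde E=\langle\tilde g\rangle\rtimes\tilde P\le\Aut(S)$ such that $\tilde g$ induces $g$ and $d$ is real for $\tilde g$ in $\tilde E$. By Lemma \ref{lem:witt}, $w(L)=w(U^n)\in\cM(\tilde E)$. Proposition \ref{prop:hyper} gives the parity condition for $L$ at $(\tilde g,d)$. This is the required statement, since $\tilde g$ acts on $L$ as $g$.

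Next suppose Item 2 holds, and let $E=\langle g\rangle\rtimes P$ be a hyperelementary subgroup of $H$. A divisor that is real for $g$ in $E$ is real for $g$ in $H$. So $w(\Res_EL)\in\cM(E)$ by Proposition \ref{prop:hyper}, and Lemma \ref{lem:induction} gives Item 3.

Item 3 implies Item 4 by Propositions \ref{prop:build} and \ref{prop:exact}, and Item 4 contains Item 1.
\end{proof}

Item 2 requires only the power maps of $H$ and one characteristic polynomial for each conjugacy class. The proof also shows that if $H$ cannot be realized, then neither can some subgroup $\langle g\rangle\rtimes\langle h\rangle$ with two generators.

\section{New logical groups, and groups that never occur}\label{sec:examples}

We apply Theorem \ref{thm:main} to small numbers of logical qubits, to individual gates, and to subsystem codes.

\subsection{All logical groups on at most three qubits}

The number $2$ is a primitive root modulo every power of $3$. So if $d$ is a power of $3$, the primitive $d$th roots of unity have equal multiplicities, and the parity condition holds automatically. In particular, for any $k$, every subgroup of $\Sp(2k,2)$ of order $2^a3^b$ is a logical group. For small $k$ only two further primes arise.

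\begin{corollary}\label{cor:small}
For $k\le3$, a subgroup $H\le\Sp(2k,2)$ is a logical group if and only if it has no element of order $5$, and no element of order $7$ that is conjugate in $H$ to its inverse.
\end{corollary}

\begin{proof}
The odd element orders in $\Sp(6,2)$ are $1,3,5,7,9,15$ \cite{Atlas}. In dimension at most six, an element of order $5$ has each primitive fifth root of unity as an eigenvalue exactly once. Since $2^2\equiv-1\pmod5$, it violates the parity condition.

If there is no such element, it remains to consider elements $g$ of order $7$. Their eigenvalues are closed under squaring and inversion, so each primitive seventh root of unity occurs exactly once. The parity condition therefore fails at $(g,7)$, and $H$ is a logical group exactly when $7$ is never real. The powers of $2$ modulo $7$ are $1,2,4$. So $7$ is real for $g$ exactly when $g$ is conjugate to $g^3$, $g^5$ or $g^6$, and this happens exactly when $g$ is conjugate to $g^{-1}$.
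\end{proof}

\begin{example}
The group $\Sp(6,2)$ contains $G_2(2)$, which has the simple group $\mathrm{PSU}(3,3)$, of order $2^5\cdot3^3\cdot7$, as an irreducible subgroup of index two. Elements of order $7$ are conjugate to their inverses in $G_2(2)$, but not in $\mathrm{PSU}(3,3)$ \cite{Atlas}. Hence $\mathrm{PSU}(3,3)$ is a logical group, while no code realizes $G_2(2)$. By Theorem \ref{thm:perm}, permutations alone cannot realize $\mathrm{PSU}(3,3)$.
\end{example}

\begin{example}
The subgroup $\mathrm{SL}(2,8)$ of $\Sp(6,2)$ contains a dihedral group of order $14$. By Corollary \ref{cor:small}, no code realizes this group, although each of its cyclic subgroups is a logical group. So realizability cannot be tested one gate at a time.
\end{example}

\subsection{Individual gates}

For cyclic groups the criterion concerns a single polynomial. We write $f^*$ for the monic polynomial whose roots are the inverses of those of $f$.

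\begin{corollary}
An element $h\in\Sp(2k,2)$ is induced by an automorphism of some code if and only if its characteristic polynomial has the form
\[
f\,f^*\prod_{d\in\mathcal D}\Phi_d ,
\]
where $f\in\F[t]$ and $\mathcal D$ is a finite set of odd multiples of $3$.
\end{corollary}

\begin{proof}
Write $h=gu$, where $g$ and $u$ are powers of $h$, the order of $g$ is odd, and $u$ is unipotent. Then $g$ and $h$ have the same characteristic polynomial, and $\langle h\rangle=\langle g\rangle\times\langle u\rangle$ is hyperelementary. By Theorem \ref{thm:main} and Proposition \ref{prop:hyper}, the requirement is the parity condition at $(g,d)$ for those $d$ modulo which $-1$ is a power of $2$.

For such $d$, each irreducible factor $p$ of $\Phi_d$ has $p=p^*$. For all other $d$, these factors come in pairs $p\ne p^*$, which have equal exponents in the characteristic polynomial because $h$ is symplectic. So the requirement is equivalent to the stated factorization.
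\end{proof}

\subsection{The full Clifford group on subsystem codes}

A \emph{subsystem code} with $k$ logical qubits and $k'$ gauge qubits is a code $S$ with a decomposition $L(S)=L\perp L'$, where $\dim L=2k$ and $\dim L'=2k'$. Its automorphisms are the automorphisms of $S$ that preserve $L'$, and hence $L$. Only their action on $L$ is regarded as logical. Its distance is at least that of $S$.

Gauge qubits can cancel the invariant of Section \ref{sec:invariant}, and we can say exactly how many are needed. The case $k'=0$ below is the theorem of Chakraborty and Gottesman on automorphisms \cite{CG}.

\begin{theorem}
Let $k\ge2$. There is a subsystem code with $k$ logical qubits and $k'$ gauge qubits whose automorphisms induce all of $\Sp(2k,2)$ if and only if $k'\ge k$. In that case the code may be chosen to have arbitrarily large distance, with every logical Clifford gate induced by a permutation.
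\end{theorem}

\begin{proof}
Suppose $k'\ge k$. Let $\Sp(L)$ act diagonally on $L\perp L$ and trivially on a further symplectic space $L''$ of dimension $2(k'-k)$. It preserves the sum of the diagonal and any Lagrangian subspace of $L''$. Apply Theorem \ref{thm:perm}, and take $L'$ to be the sum of $L''$ and the second copy of $L$.

Conversely, let $\Gamma\le\Sp(L)\times\Sp(L')$ be the group induced by the automorphisms, and suppose it projects onto $\Sp(L)$. Put $d=2^k+(-1)^k$, which is odd and prime to $3$. The subgroup $\mathrm{SL}(2,2^k)$ of $\Sp(L)$ contains a dihedral group $E$ of order $2d$. An element $g\in E$ of order $d$ has eigenvalues $\zeta^{\pm2^i}$ on $L$, for $0\le i<k$, where $\zeta$ is a primitive $d$th root of unity. These $2k$ eigenvalues are distinct, because $d>2^{k-1}+1$.

Since $g$ is conjugate to $g^{-1}$ in $E$, Lemma \ref{lem:lift} gives an element $\tilde g\in\Gamma$ of odd order that acts on $L$ as $g$, and for which $d$ is real in $\Gamma$. The code $S$ realizes $\Gamma$. By Theorem \ref{thm:main}, each of the $2k$ eigenvalues has even multiplicity for $\tilde g$ on $L\perp L'$. Each must therefore occur on $L'$, and so $k'\ge k$.
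\end{proof}

\section{Further directions}\label{sec:further}

The codes constructed here are very long, and we have made no attempt to keep their checks sparse. Koh \emph{et al.}\ \cite{Limits} find the length needed for the largest logical groups. It would be useful to estimate the least length for a general $H$, and to find a short code for $\mathrm{PSU}(3,3)$.

Our codes are in general not CSS codes. Which of the groups in Theorem \ref{thm:main} remain available under that restriction?

For qudits of odd prime dimension $p$, the group $\fS$ is replaced by $\mathrm{SL}(2,p)$. Cycle products still determine the characteristic polynomials of the physical operations. However, an invariant form on a simple module need no longer be unique up to isometry, so a classification would need the full Witt class in place of the parities used here.

Finally, we have worked modulo Pauli operators. Keeping track of them leads to a finer question, which asks for the subgroups of the Clifford group itself that can be induced by permutations with no Pauli correction.

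\end{document}
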